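\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\II{{\mathbb I}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\Pp{{\mathcal P}}
\def\Bs{B^\alpha_{p,\theta}}
\def\sgn{\operatorname{sgn}}
\def\err{\operatorname{err}}
\def\dimp{\dim_{\operatorname{p}}}
\title{\sffamily A short proof of the optimal rate\\ in adaptive sampling recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery in $L_q([0,1]^d)$ of functions from the Besov space
$\Bs$ by algorithms which choose $n$ sample points for each function.
Dinh D\~ung found the order $n^{-\alpha/d}$ of the optimal error for four
classes of such algorithms: $n$-term B-spline algorithms, continuous $n$-term
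algorithms, and algorithms whose range has pseudo-dimension at most $n$ or
cardinality at most $2^n$. We give a short proof of this theorem for all
$0<p,q,\theta\le\infty$ with $\alpha>d/p$, and in the limiting case
$\alpha=d/p$, $\theta\le\min(1,p)$, $p,q<\infty$. One thresholding algorithm
yields all the upper bounds, and one cube of bump functions yields all the
lower bounds. We also show that the families admitted in the continuous
problem have to be taken countable.
\end{abstract}

\section{Introduction}

This paper gives a short proof of the main theorem of Dinh D\~ung \cite{Du11}
on the adaptive recovery of smooth real functions on $\II^d:=[0,1]^d$ from
their values. Errors are measured in the quasi-norm $\|\cdot\|_q$ of
$L_q:=L_q(\II^d)$, $0<q\le\infty$, where $L_\infty$ stands for $C(\II^d)$.
Let $U$ be the unit ball of the Besov space $\Bs$ (see Section \ref{Prelim}).
We write $a\ll b$ for $a\le Cb$, and $a\asymp b$ for $a\ll b\ll a$. Constants
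depend only on $d,p,q,\theta,\alpha$ and on the spline order $2r$.

When $\alpha>d/p$ and the $n$ sample points are the same for all functions,
the best possible error on $U$ has order $n^{-\alpha/d+(1/p-1/q)_+}$; see
\cite{NT} and the references in \cite{Du11}. In the adaptive setting of
\cite{Du11b,Du11} the points may depend on the function. An
\emph{$n$-sampling algorithm with values in} $B\subset L_q$ is a mapping
\[
S(f)=R\bigl(\{(f(x),x):\ x\in T(f)\}\bigr),\qquad f\in\Bs,
\]
where $T$ assigns to each $f$ a set of at most $n$ points of $\II^d$, and the
\emph{recovering operator} $R$ takes values in $B$. Its error is
$\err(S):=\sup_{f\in U}\|f-S(f)\|_q$.

For a family $\Phi\subset L_q$, let $\Sigma_n(\Phi)$ consist of the linear
combinations of at most $n$ of its members. Let ${\mathcal G}$ be the class of
countable families which have finitely many members in each
finite-dimensional subspace. Let ${\bf M}$ be the family of dyadic tensor
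product B-splines of order $2r$ on $\II^d$. Put $\sgn u=1$ for $u>0$ and
$\sgn u=-1$ for $u\le0$. The \emph{pseudo-dimension} $\dimp B$ of a set $B$
of everywhere defined functions is the supremum of those $m$ for which there
are points $z^1,\dots,z^m$ and $b\in\RR^m$ such that the vectors
$(\sgn(g(z^i)+b_i))_{i=1}^m$, $g\in B$, fill $\{-1,1\}^m$.

Each of the following quantities is the infimum of $\err(S)$ over the
$n$-sampling algorithms $S$ of the indicated kind:
\begin{center}
\begin{tabular}{ll}
$s_n=s_n(\Bs,{\bf M},L_q)$: & with values in $\Sigma_n({\bf M})$;\\
$\nu_n=\nu_n(\Bs,L_q)$: & continuous from $\Bs$ to $L_q$, with values\\
 & in $\Sigma_n(\Phi)$ for some $\Phi\in{\mathcal G}$;\\
$r_n=r_n(U)_q$: & with values in some $B$ with $\dimp B\le n$;\\
$e_n=e_n(U)_q$: & with values in some $B$ with $|B|\le2^n$.
\end{tabular}
\end{center}
The index set of a family $\Phi$ is left unspecified in \cite{Du11}.
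Countability is a necessary convention: without it $\nu_n=0$ for every $n$,
as Remark \ref{Countable} shows.

Throughout, $0<p,q,\theta\le\infty$, $\alpha>0$, and we assume that
\begin{equation}\label{Condition}
\text{(i) }\ \alpha>d/p,\qquad\text{or}\qquad
\text{(ii) }\ \alpha=d/p,\ \ \theta\le\min(1,p),\ \ p,q<\infty .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{Du11}}]\label{Main}
Under Condition \eqref{Condition} and for $\alpha<2r$,
\[
s_n\ \asymp\ \nu_n\ \asymp\ r_n\ \asymp\ e_n\ \asymp\ n^{-\alpha/d}.
\]
\end{theorem}

Thus adaptivity improves the rate when $p<q$. The same order is known for
related widths which do not involve sampling: see \cite{BS} for entropy,
\cite{MR} for pseudo-dimension, and \cite{DHM,DKLT,Du00,Si24} for continuous
approximation.

The proof in \cite{Du11} quotes from \cite{Du11b} a quasi-interpolant
representation theorem and all six estimates for $s_n$, $r_n$ and $e_n$. Its
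lower bound for $\nu_n$ passes through an auxiliary width, a product
inequality for that width, Bernstein widths, and a bounded linear projection
of $L_q$ onto a spline space. Such a projection does not exist when $q<1$.

We use none of these results. Apart from elementary facts, we need only the
Jackson inequality \eqref{Jackson} for splines on a uniform grid, Brouwer's
fixed point theorem, and the Sauer--Shelah lemma. There are three
simplifications.
\begin{itemize}
\item The quasi-interpolants are chosen to be projections. The one
coefficient estimate that we need then follows from the Jackson inequality,
in both cases of \eqref{Condition} at once.
\item A single algorithm gives the bounds for $s_n$ and $\nu_n$, for all $p$
and $q$. Rounding its output to a finite set gives the bound for $e_n$, and
hence for $r_n$.
\item The lower bounds are read off directly from one cube of bump functions,
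with no intermediate widths. For $\nu_n$, truncated averages take the place
of the projection, and a fixed point supplies a badly recovered function.
\end{itemize}

Several ingredients are borrowed. The algorithm is essentially that of
\cite{Du11}, and local spline projections are classical \cite{dB,DP}. The
passage from a few subspaces to a finite net is the argument of Lorentz
\cite{Lo}, in the nonlinear form due to Temlyakov \cite{Te98,Te13}. Testing
signs on translates of a grid, with the Sauer--Shelah lemma, is an idea of
Siegel \cite{Si23}. Lemma \ref{Brouwer} is a variant of a fixed point
argument of Lindenstrauss and Weiss \cite[Lemma 3.2]{LW}. The closest results
to it are the widths of finite-dimensional balls found by Khodulev \cite{Kh}
and reproved in \cite{Si24} from general position and the Borsuk--Ulam
theorem.

Section \ref{Prelim} contains the spline expansion. Sections \ref{Upper} and
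\ref{Lower} give the upper and the lower bound for $\nu_n$. Section
\ref{NonCont} deals with $s_n$, $r_n$ and $e_n$.

\section{Preliminaries on splines and Besov spaces}\label{Prelim}

Let $M$ be the $d$-fold tensor product of the centered cardinal B-spline of
order $2r$, and put $M_{k,s}(x):=M(2^kx-s)$ for $k\ge0$, $s\in\ZZ^d$. Let
$J_k$ be the set of those $s$ for which $M_{k,s}\not\equiv0$ on $\II^d$, so
that $N_k:=|J_k|=(2^k+2r-1)^d$. We regard
${\bf M}:=\{M_{k,s}:k\ge0,\ s\in J_k\}$ as a family of functions on $\II^d$,
and put $V_k:=\operatorname{span}\{M_{k,s}:s\in J_k\}$, $V_{-1}:=\{0\}$. The
$2^{kd}$ closed dyadic subcubes of $\II^d$ with side $2^{-k}$ are the
\emph{cells of level $k$}. Let $\Pp$ be the space of polynomials of degree
less than $2r$ in each variable.

We use the following elementary facts \cite[Chapter 5]{DL}. The spaces $V_k$
increase with $k$. The support of $M_{k,s}$ in $\RR^d$ is a cube of side
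$2r2^{-k}$ centered at $2^{-k}s$. On a cell of level $k$, the $(2r)^d$
splines $M_{k,s}$ which do not vanish identically there form a basis of
$\Pp$. Finally, $M_{k,s}\ge0$, $\sum_sM_{k,s}=1$ and
$\int M_{k,s}\le2^{-kd}$, so Jensen's inequality gives
\begin{equation}\label{Synthesis}
\Bigl\|\sum_{s\in J_k}x_sM_{k,s}\Bigr\|_q\le2^{-kd/q}\|x\|_{\ell_q},
\qquad 1\le q\le\infty .
\end{equation}

Let $\omega(f,u)_p$ be the supremum over $|v|<u$ of the $L_p$ quasi-norm of
the difference $\Delta_v^{2r}f$ on the set $\{x:\ x,x+2rv\in\II^d\}$. The
space $\Bs$ is defined by the quasi-norm
\[
\|f\|_{\Bs}:=\|f\|_p+
\Bigl(\int_0^\infty\bigl(u^{-\alpha}\omega(f,u)_p\bigr)^\theta\,
\frac{du}{u}\Bigr)^{1/\theta},
\]
with a supremum when $\theta=\infty$. As is well known, differences of any
other order greater than $\alpha$ give an equivalent quasi-norm. The Jackson
inequality \cite[Section 4]{DP} states that, for $0<p\le\infty$, $f\in L_p$
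and $j\ge0$, there is $g_j\in V_j$ with
\begin{equation}\label{Jackson}
\|f-g_j\|_p\ll\omega(f,2^{-j})_p .
\end{equation}

For each $s\in J_k$ fix a cell $D$ of level $k$ inside the support of
$M_{k,s}$. Given $f\in C(\II^d)$, interpolate it by an element of $\Pp$ at
the uniform grid of $(2r)^d$ points in $D$. Expand the interpolant in the
B-spline basis on $D$, and let $a_{k,s}(f)$ be the coefficient of $M_{k,s}$.
Up to translation and dilation there are only finitely many such functionals,
so $|a_{k,s}(f)|\ll\|f\|_{C(D)}$. Also $a_{k,s}(M_{k,s'})=\delta_{s,s'}$.
Hence the operators
\[
Q_kf:=\sum_{s\in J_k}a_{k,s}(f)M_{k,s}
\]
are uniformly bounded projections of $C(\II^d)$ onto $V_k$. Put $Q_{-1}:=0$
and
\[
c_{k,s}(f):=a_{k,s}(f-Q_{k-1}f),\qquad c_k(f):=(c_{k,s}(f))_{s\in J_k}.
\]
Then $Q_kf-Q_{k-1}f=\sum_sc_{k,s}(f)M_{k,s}$, and $c_k$ vanishes on
$V_{k-1}$. Each $c_{k,s}(f)$ is a linear combination, with bounded
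coefficients, of a bounded number of values of $f$. We call the points
involved the \emph{nodes} of $c_{k,s}$. They lie within distance $C2^{-k}$ of
$2^{-k}s$.

\begin{lemma}\label{Expansion}
Every $f\in U$ is continuous (after a change on a null set), and
$\|f\|_\infty\ll1$. Moreover
\[
f=\sum_{k\ge0}\sum_{s\in J_k}c_{k,s}(f)M_{k,s}\quad\text{uniformly},\qquad
\|c_k(f)\|_{\ell_p}\ll2^{-k(\alpha-d/p)} .
\]
\end{lemma}

\begin{proof}
For $u\in C(\II^d)$, let $[u]_k$ be the $\ell_p$ quasi-norm of the numbers
$\|u\|_{C(D)}$, where $D$ runs over the cells of level $k$. The location of
the nodes gives $\|c_k(u)\|_{\ell_p}\ll[u]_k$. All quasi-norms on $\Pp$ are
equivalent, so by scaling
\begin{equation}\label{Nik}
\|u\|_\infty\le[u]_k\le[u]_j\ll2^{jd/p}\|u\|_p,\qquad u\in V_j,\ j\ge k.
\end{equation}

Take $g_j$ from \eqref{Jackson}, and put $u_0:=g_0$,
$u_j:=g_j-g_{j-1}\in V_j$. Since $\omega(f,\cdot)_p$ is monotone, the
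sequence $(2^{j\alpha}\|u_j\|_p)_j$ has $\ell_\theta$ quasi-norm $\ll1$. With
$\tau:=\min(1,p)$ it follows that
\begin{equation}\label{Tail}
\Bigl(\sum_{j\ge k}\bigl(2^{jd/p}\|u_j\|_p\bigr)^\tau\Bigr)^{1/\tau}
\ll2^{-k(\alpha-d/p)} .
\end{equation}
Indeed, in case (i) we sum a geometric series, and in case (ii) we use
$\theta\le\tau$.

By \eqref{Nik} and \eqref{Tail}, $\sum_j\|u_j\|_\infty\ll1$. Thus $g_j\to f$
uniformly, $\|f\|_\infty\ll1$, and
$\|f-Q_jf\|_\infty\ll\|f-g_j\|_\infty\to0$. This gives the expansion. Since
$c_k(u_j)=0$ for $j<k$, we have
$\|c_k(f)\|_{\ell_p}^\tau\le\sum_{j\ge k}\|c_k(u_j)\|_{\ell_p}^\tau
\ll\sum_{j\ge k}[u_j]_k^\tau$. Now apply \eqref{Nik} and \eqref{Tail} again.
\end{proof}

\section{Continuous adaptive recovery}\label{Upper}

We begin with soft thresholding. For $x\in\RR^N$ and $0\le n\le N$, let
$\lambda$ be the $(n+1)$st largest of the numbers $|x_i|$, with $\lambda:=0$
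if $n=N$. Put
\[
P_n(x)_i:=(|x_i|-\lambda)_+\sgn x_i .
\]
The mapping $P_n$ is continuous, and $P_n(x)$ has at most $n$ nonzero
entries. Moreover, $P_n(x)$ does not change if we keep $\min(n+1,N)$ entries
of $x$ of largest modulus and replace some of the others by zero.

\begin{lemma}\label{Soft}
If $p\le q$, then
$\|x-P_n(x)\|_{\ell_q}\le(n+1)^{1/q-1/p}\|x\|_{\ell_p}$.
\end{lemma}

\begin{proof}
The entries of $x-P_n(x)$ have moduli $\min(|x_i|,\lambda)$. This settles the
case $p=q$. If $p<q$, the left side is at most
$\lambda^{1-p/q}\|x\|_{\ell_p}^{p/q}$, and
$\lambda\le(n+1)^{-1/p}\|x\|_{\ell_p}$.
\end{proof}

In proving upper bounds we may replace $q$ by $\max(p,q,1)$. This preserves
\eqref{Condition} and can only increase $\|\cdot\|_q$. Then
\[
\delta:=1/p-1/q\ge0,\qquad \beta:=\alpha-d\delta>0 .
\]
Fix $\varepsilon>0$ with $\varepsilon\delta<\beta$. For $m\ge0$ put
$n_k:=N_k$ if $k\le m$, and
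$n_k:=\lfloor2^{md-\varepsilon(k-m)}\rfloor$ if $k>m$. Only finitely many
$n_k$ are nonzero, and $\sum_kn_k\ll2^{md}$. Define
\begin{equation}\label{Alg}
S_m(f):=\sum_{k\ge0}\ \sum_{s\in J_k}P_{n_k}(c_k(f))_s\,M_{k,s}.
\end{equation}

\begin{theorem}\label{ThUpper}
The mapping $S_m$ is a continuous $C2^{md}$-sampling algorithm with values in
$\Sigma_{C2^{md}}(\Phi)$ for a finite family $\Phi\subset{\bf M}$, and
$\err(S_m)\ll2^{-m\alpha}$. Consequently $s_n\ll n^{-\alpha/d}$ and
$\nu_n\ll n^{-\alpha/d}$.
\end{theorem}

\begin{proof}
The sum \eqref{Alg} involves finitely many levels and has at most $\sum_kn_k$
nonzero terms. It depends continuously on finitely many values of $f$, so it
is continuous on $\Bs$ by Lemma \ref{Expansion}.

For each $k$ with $n_k>0$, sample $f$ at the nodes of $\min(n_k+1,N_k)$
coefficients $c_{k,s}(f)$ of largest modulus. This takes $\ll2^{md}$ points.
The recovering operator computes each coefficient all of whose nodes have
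been sampled, sets the remaining coefficients to zero, and applies
\eqref{Alg}. By the property of $P_n$ noted above, its output is $S_m(f)$.

For $f\in U$, inequality \eqref{Synthesis} and Lemmas \ref{Expansion} and
\ref{Soft} give
\[
\|f-S_m(f)\|_q\ll\sum_{k>m}2^{-k\beta}(n_k+1)^{-\delta}
\le2^{-m\alpha}\sum_{j\ge1}2^{-j(\beta-\varepsilon\delta)}\ll2^{-m\alpha}.
\]
Given $n$, take the largest $m$ with $C2^{md}\le n$. If there is none, then
$n$ is bounded and the zero algorithm suffices.
\end{proof}

\section{The lower bound for $\nu_n$}\label{Lower}

We first set up the test functions for all the lower bounds. We shall use
only the range of an algorithm and, for $\nu_n$, its continuity. So we may
replace $q$ by $\min(q,1)$ and assume that $q\le1$.

Fix $\psi\in C^\infty(\RR^d)$ supported in $(0,1)^d$, with $\psi=1$ on
$\Omega:=[1/4,3/4]^d$. Given $n\ge1$, take the least $k$ such that
\begin{equation}\label{ChoiceN}
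N:=2^{kd}\ \ge\ \bigl(30+2(2r)^d+4/q\bigr)\,n .
\end{equation}
Then $N$ is even and $h:=2^{-k}\asymp n^{-1/d}$. Write the cells of level $k$
as $x^i+h\II^d$, $i=1,\dots,N$. For a function $g$ put $g^i(x):=g(x^i+hx)$,
$x\in\II^d$, so that
\begin{equation}\label{Cells}
\|g\|_q^q=\frac1N\sum_{i=1}^N\|g^i\|_q^q .
\end{equation}
For $t\in[-1,1]^N$ define $f_t$ by $f_t^i=t_i\psi$. This is a smooth function
with $\|f_t\|_\infty\ll1$, and its derivatives of order $2r$ are
$\ll h^{-2r}$. Hence $\omega(f_t,u)_p\ll\min(1,u/h)^{2r}$. As $0<\alpha<2r$,
we get $\|f_t\|_{\Bs}\ll h^{-\alpha}$. So there is
$\kappa\asymp n^{-\alpha/d}$ such that $\kappa f_t\in U$ for all $t$. For an
algorithm $S$ put $g_t:=\kappa^{-1}S(\kappa f_t)$. To prove that
$\err(S)\gg n^{-\alpha/d}$, it is enough to show that
\begin{equation}\label{Goal}
\|f_t-g_t\|_q^q\gg1\quad\text{for some }t\in[-1,1]^N .
\end{equation}

Let $\chi(u):=\max(-1,\min(1,u))$.

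\begin{lemma}\label{Brouwer}
Let $G:[-1,1]^N\to\RR^N$ be continuous. Suppose that the projection of its
range onto any $N/2$ coordinates has Lebesgue measure zero. Then
$\|t-G(t)\|_{\ell_1}\ge N/4$ for some $t$.
\end{lemma}

\begin{proof}
By the assumption, almost every $y\in[-1/2,1/2]^N$ agrees with each $G(t)$ in
fewer than $N/2$ coordinates. Fix such a $y$. Brouwer's theorem gives
$t\in[-1,1]^N$ with
\[
t_i=\chi\bigl(t_i+y_i-G_i(t)\bigr),\qquad i=1,\dots,N .
\]
If $G_i(t)<y_i$, this equation forces $t_i=1$. If $G_i(t)>y_i$, it forces
$t_i=-1$. In both cases $|t_i-G_i(t)|>1/2$, and one of them occurs for more
than $N/2$ indices.
\end{proof}

\begin{theorem}\label{ThLower}
We have $\nu_n\gg n^{-\alpha/d}$.
\end{theorem}

\begin{proof}
Let $S$ be continuous with values in $\Sigma_n(\Phi)$, where $\Phi$ is
countable. Define $F:L_q\to\RR^N$ by the truncated averages
\[
F_i(g):=2^d\int_\Omega\chi(g^i(x))\,dx .
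\]
Then $F(f_t)=t$. Since $|\chi(u)-\chi(v)|\le2|u-v|^q$, formula \eqref{Cells}
gives
\begin{equation}\label{Holder}
\|F(g)-F(\tilde g)\|_{\ell_1}\le2^{d+1}N\|g-\tilde g\|_q^q .
\end{equation}

For fixed $\varphi_1,\dots,\varphi_n\in\Phi$, the mapping
$a\mapsto F(\sum_ja_j\varphi_j)$ on $\RR^n$ is therefore H\"older continuous
of order $q$. Divide a unit cube of $\RR^n$ into $L^n$ equal cubes. Their
images, projected onto any $N/2$ coordinates, have total measure
$O(L^{n-qN/2})$. By \eqref{ChoiceN} this tends to zero as $L\to\infty$. There
are countably many choices of $\varphi_1,\dots,\varphi_n$, so each such
projection of $F(\Sigma_n(\Phi))$ is a null set.

Thus Lemma \ref{Brouwer} applies to $G(t):=F(g_t)$. At the point $t$ which it
provides, \eqref{Holder} gives $\|f_t-g_t\|_q^q\ge2^{-d-3}$. This is
\eqref{Goal}.
\end{proof}

\begin{remark}\label{Countable}
If uncountable families were admitted to ${\mathcal G}$, then $\nu_n$ would
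vanish for all $n\ge1$. (This is not used in the proof of Theorem
\ref{Main}.) To see it, fix $m$, $\eta>0$ and a continuous surjection
$\gamma:\II^d\to[0,1]^{J_m}$. For $a\in\RR^{J_m}$ put
\[
\Theta_a(x):=\exp\bigl(\langle a,\gamma(x)\rangle-\|a\|_{\ell_1}\bigr),
\qquad \varphi_a:=\sum_sa_sM_{m,s}+\eta\,\Theta_a .
\]
The functions $\Theta_a$ are bounded by $1$ and linearly independent. If
$\varphi_a$ lies in a subspace $Z$, then $\Theta_a\in Z+V_m$. So a
finite-dimensional subspace contains only finitely many members of
$\Phi:=\{\varphi_a\}$. Let $a(f):=(a_{m,s}(f))_s$. The mapping
$S(f):=\varphi_{a(f)}$ is continuous and has values in $\Sigma_1(\Phi)$. It
is a $1$-sampling algorithm, because $a(f)$ can be encoded in the position of
the sample point by an injection $\RR^{J_m}\to\II^d$. Finally
$S(f)=Q_mf+\eta\,\Theta_{a(f)}$, so \eqref{Synthesis} and Lemma
\ref{Expansion} give $\err(S)\ll2^{-m\beta}+\eta$, with $\beta>0$ as in
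Section \ref{Upper}. This is arbitrarily small.
\end{remark}

\section{Adaptive recovery without continuity}\label{NonCont}

In the first two proofs we keep the notation of Section \ref{Lower}, with
$q\le1$, and verify \eqref{Goal}.

\begin{theorem}\label{ThS}
We have $s_n\gg n^{-\alpha/d}$.
\end{theorem}

\begin{proof}
Take $t=(1,\dots,1)$. The function $g_t$ is a combination of at most $n$
splines $M_{j,s}$. Those with $j\le k$ belong to $\Pp$ on every cell of level
$k$. The support of one with $j>k$ has side at most $rh$, so it meets the
interior of at most $(r+1)^d\le(2r)^d$ such cells. By \eqref{ChoiceN},
$g_t^i\in\Pp$ for at least $N/2$ indices $i$. Since $\psi\notin\Pp$ and $\Pp$
is finite-dimensional, \eqref{Cells} gives
\[
\|f_t-g_t\|_q^q\ge\tfrac12\inf_{P\in\Pp}\|\psi-P\|_q^q\gg1 . \qedhere
\]
\end{proof}

The Sauer--Shelah lemma \cite{Sa,Sh} says that if no projection of
$Y\subset\{-1,1\}^N$ onto $n+1$ coordinates is surjective, then
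$|Y|\le\sum_{j\le n}\binom Nj$. This sum is at most
$8^n\sum_{j\le N}\binom Nj8^{-j}=8^n(9/8)^N$.

\begin{theorem}\label{ThR}
We have $r_n\gg n^{-\alpha/d}$.
\end{theorem}

\begin{proof}
Let $S$ take values in a set of pseudo-dimension at most $n$. Let $\EE$
denote the average over $t\in\{-1,1\}^N$, and let $H$ be the Hamming
distance. Fix $x\in\Omega$ and put $y(t):=(\sgn g_t^i(x))_{i=1}^N$. The set
$Y$ of all vectors $y(t)$ satisfies the hypothesis of the Sauer--Shelah
lemma. By Jensen's inequality,
\[
2^{-\EE H(t,y(t))}\le\EE\,2^{-H(t,y(t))}\le\sum_{y\in Y}\EE\,2^{-H(t,y)}
=|Y|\Bigl(\frac34\Bigr)^N\le8^n\Bigl(\frac{27}{32}\Bigr)^N .
\]
As $27/32<2^{-1/5}$, we get $\EE H(t,y(t))\ge N/5-3n\ge N/10$. Whenever
$\sgn g_t^i(x)\ne t_i$, we have $|t_i-g_t^i(x)|\ge1$. Hence
$\EE\sum_i|t_i-g_t^i(x)|^q\ge N/10$ for every $x\in\Omega$. Integrating over
$\Omega$ and using \eqref{Cells}, we obtain
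$\EE\|f_t-g_t\|_q^q\ge2^{-d}/10$.
\end{proof}

For the last estimate we return to the notation of Section \ref{Upper}, where
$q\ge1$. By the usual comparison of volumes, a set of diameter at most
$K\rho$ in an $l$-dimensional normed space can be split into at most
$(4K+1)^l$ sets of diameter at most $\rho$.

\begin{theorem}\label{ThE}
We have $e_n\ll n^{-\alpha/d}$.
\end{theorem}

\begin{proof}
The range of $S_m$ lies in a union of $\prod_{k>m}\binom{N_k}{n_k}$ subspaces
of dimension $\ll2^{md}$. If $k=m+j$, $j\ge1$ and $n_k>0$, then
\[
\log\binom{N_k}{n_k}\le n_k\log\frac{eN_k}{n_k}\ll2^{md}\,j\,2^{-\varepsilon j}.
\]
So the number of these subspaces is at most $\exp(C2^{md})$.

Put $\rho_m:=A2^{-m\alpha}$. Choose the constant $A$ so that
$\err(S_m)\le\rho_m$ for all $m\ge0$, and so that $U$ has diameter at most
$3\rho_{-1}$ in $L_q$. Starting from $U$ itself, we partition $U$
successively, for $m=0,1,\dots$, into pieces of diameter at most $3\rho_m$.

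Let $W$ be a piece of diameter at most $3\rho_{m-1}$. Then $S_m(W)$ has
diameter at most $(3\cdot2^\alpha+2)\rho_m$. Applying the volume bound in
each of the subspaces, we split $S_m(W)$ into at most $\exp(C2^{md})$ sets of
diameter at most $\rho_m$. Their preimages in $W$ have diameter at most
$3\rho_m$, and they are the new pieces. After step $m$ the number of pieces
is at most $\exp(C\sum_{j\le m}2^{jd})\le\exp(2C2^{md})$.

Let $B$ consist of one function from each nonempty piece, and let $\pi$ map
$L_q$ to a nearest element of $B$. Then $\pi\circ S_m$ is a sampling
algorithm with values in $B$ and with the same sample points as $S_m$. For
$f\in U$,
\[
\|f-\pi(S_m(f))\|_q\le2\|f-S_m(f)\|_q+\min_{g\in B}\|f-g\|_q\le5\rho_m .
\]
Both $\log_2|B|$ and the number of sample points are $\ll2^{md}$. It remains
to choose $m$ as in the proof of Theorem \ref{ThUpper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
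Theorems \ref{ThUpper}, \ref{ThLower} and \ref{ThS} give the order of $\nu_n$
and $s_n$. For a finite set $B$ we have $\dimp B\le\log_2|B|$, so
$r_n\le e_n$. Theorems \ref{ThR} and \ref{ThE} now give
$n^{-\alpha/d}\ll r_n\le e_n\ll n^{-\alpha/d}$.
\end{proof}

\end{document}
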